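\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\RHom}{{\rm RHom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Fun}{{\rm Fun}}
\newcommand{\Ann}{{\rm Ann}}
\newcommand{\MF}{{\rm MF}}
\newcommand{\At}{{\rm At}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\HH}{{H\!H}}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\kt}{{\mathcal T}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
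\newcommand{\PP}{\mathbb{P}}
\renewcommand{\cong}{\simeq}

\begin{document}

\title[The Jacobian ring without kernels]{The Jacobian ring without Fourier--Mukai kernels,\\ and a Torelli theorem for singular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Huybrechts and Rennemo realized the Jacobian ring $J(X)$ of a smooth hypersurface $X\subset\PP^{n+1}$ by morphisms between Fourier--Mukai kernels on Kuznetsov's category $\ka_X$. We determine exactly how much of $J(X)$ is detected already by the objects of $\ka_X$. If $X$ is defined over $\bar\QQ$, every non-zero element of degree less than half the socle degree acts non-trivially on some object. In general, the only relations in this range come from derivations of the ground field. In the middle degree the action detects precisely the algebraic cycles, and above it the action is zero.

We also show that the triangulated category $\ka_X$ with its degree shift functor determines $X$ over any field and for arbitrary singularities, with a mild restriction for cubics. If the degree is prime to $n+2$, then $\ka_X$ alone suffices.
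\end{abstract}

\maketitle

Let $X\subset\PP^{n+1}$ be a hypersurface of degree $3\leq d\leq n+1$ with equation $f\in S\coloneqq k[x_0,\ldots,x_{n+1}]$. Kuznetsov's category
$$\ka_X\coloneqq\langle\ko_X,\ldots,\ko_X(n+1-d)\rangle^\perp\subset\Db(X)$$
carries the degree shift functor $(1)\colon E\mapsto i^*(E\otimes\ko_X(1))$, where $i^*$ is left adjoint to the inclusion. For smooth $X$ in characteristic zero and $d\leq(n+2)/2$, Huybrechts and Rennemo \cite[Thm.\ 0.1]{HR} construct a surjection $\pi\colon J(X)\to\HH^*(\ka_X,(1))$ from the Jacobian ring $J(X)=S/(\partial_if)$, and prove that it is injective if $d\mid(n+2)$. Its target consists of morphisms between Fourier--Mukai kernels. In the divisible case they deduce that $X$ is determined by $(\ka_X,(1))$, provided that equivalences and their compatibility with $(1)$ are given by kernels as well \cite[Cor.\ 2.10]{HR}.

Our purpose is to dispense with kernels in both statements. Every $g\in J_\ell(X)$ defines morphisms $E\to E(\ell)$ for $E\in\ka_X$, so there is a map to the space of natural transformations
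$$\bar\pi_\ell\colon J_\ell(X)\to\Fun(\id,(\ell)).$$
The assertion $\bar\pi(g)\ne0$ is stronger than $\pi(g)\neq0$, and it is not always true \cite[Rem.\ 5.2]{HR}. We determine when it is. Let $\sigma\coloneqq(n+2)(d-2)$ be the socle degree of $J(X)$, and define the \emph{absolute Jacobian ring}
$$J^{\rm abs}(X)\coloneqq J(X)/(\delta f\mid\delta\in{\rm Der}(k)),$$
where a derivation $\delta$ of the field $k$ is applied to the coefficients of $f$.

\begin{thm}\label{thm:main}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $3\le d\le n+1$ over an algebraically closed field $k$ of characteristic zero.

{\rm (i)} For $\ell<\sigma/2$ the map $\bar\pi_\ell$ induces an injection
$$J^{\rm abs}_\ell(X)\hookrightarrow\Fun(\id,(\ell)).$$
In particular, $\bar\pi_\ell$ is injective if $X$ is defined over $\bar\QQ$.

{\rm (ii)} Let $\ell=\sigma/2$. If $n=2p$, the kernel of $\bar\pi_\ell$ consists of the classes in $J_\ell(X)\cong H^p(X,\Omega^p_X)_{\rm pr}$ that are orthogonal to all algebraic cycles. If $n$ is odd, and hence $d$ is even, it consists of those $g$ for which $gw^{d/2-1}$ has this property on the hypersurface $f+w^d=0$.

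{\rm (iii)} For $\ell>\sigma/2$ one has $\bar\pi_\ell=0$.
\end{thm}

With $\ka_X$ replaced by the category of graded matrix factorizations, the theorem holds for all $d\geq3$ and $n\geq1$. Our second result removes the kernels from the Torelli theorem, together with the hypotheses on the singularities and on the ground field.

\begin{thm}\label{thm:Torelli}
Let $k$ be any field and let $X,X'\subset\PP^{n+1}_k$ be hypersurfaces of degree $3\leq d\leq n+1$, possibly singular, reducible or non-reduced. If $d=3$, assume that the $\partial_if$ span a space of dimension at least $n+1$. Let $\Phi\colon\ka_X\to\ka_{X'}$ be any $k$-linear exact equivalence. If
$$\Phi\circ(1)\cong(1)\circ\Phi\quad\text{or}\quad\gcd(d,n+2)=1,$$
then $X$ and $X'$ are projectively equivalent over $k$.
\end{thm}

The condition for $d=3$ holds for all smooth cubics. In characteristic zero it excludes only cones with a vertex of positive dimension.

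We now place the two theorems in context and describe their proofs.

\subsection{Earlier work}
On the level of kernels, the numerical hypotheses of \cite{HR} are known to be superfluous. Pirozhkov \cite{Pi} extended the Torelli theorem for the pair $(\ka_X,(1))$. Lin and Zhang \cite{LZ1} obtained it, together with the embedding of $J(X)$, from the computation of extended Hochschild cohomology by Ballard, Favero and Katzarkov \cite{BFK}. They also observed that the Serre functor determines $(1)$ if $\gcd(d,n+2)=1$, and we use their observation. By work of Lin, Rennemo and Zhang \cite{LRZ,LZ2}, the degree shift can be omitted whenever $d\nmid(n+2)$ or $d$ is large.

These Torelli theorems concern smooth hypersurfaces in characteristic zero and Fourier--Mukai equivalences, and they rest on the Jacobian ring. Theorem \ref{thm:Torelli} needs another method, since for example all smooth diagonal hypersurfaces $\sum a_ix_i^d=0$ over $\QQ$ have the same Jacobian ring. We recover the coordinate ring itself, in the manner of Bondal and Orlov \cite{BO}.

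Much less was known about $\bar\pi$. In \cite[Rem.\ 5.2]{HR} it is noted that $\bar\pi_6=0$ for cubic fourfolds whose category $\ka_X$ is the derived category of a K3 surface. In commutative algebra, the kernel of $\bar\pi$ is the graded counterpart of the cohomology annihilator of Iyengar and Takahashi \cite{IT}. For reduced plane curve singularities, Esentepe \cite{Es} identified that ideal with the conductor.

\subsection{Twisted traces}
Let $X$ be any connected smooth projective variety of positive dimension over an algebraically closed field $k$ of characteristic zero, and let $L$ be a line bundle. For a vector bundle $E$ with Atiyah class $\At(E)$ and a homomorphism $\varphi\colon E\to E\otimes L$, put
$$\tau_q(E,\varphi)\coloneqq{\rm tr}(\varphi\circ\At(E)^q)\in H^q(X,\Omega_X^q\otimes L).$$
Let $\Tr^q(L)$ be the span of all these classes. Serre duality reduces Theorem \ref{thm:main} to the following result.

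\begin{thm}\label{thm:traces}
{\rm (i)} If $L$ is ample, then $\Tr^q(L)$ is the image of
$$H^q(X,\Omega^q_{X/\QQ}\otimes L)\to H^q(X,\Omega^q_{X}\otimes L).$$

{\rm (ii)} The space $\Tr^q(\ko_X)$ is spanned by the classes of algebraic cycles.

{\rm (iii)} If $L^{-1}$ is ample, then $\Tr^q(L)=0$.
\end{thm}

Parts (ii) and (iii) are elementary. Part (i) is an existence theorem for vector bundles, and we derive it from the K-theory of the cone over $X$. The groups $H^q(X,\Omega^q_{X/\QQ}\otimes L)$ were found in $K_0$ of the cone by Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW}. The use of thickenings of the exceptional divisor follows Krishna and Srinivas \cite{KS}. The relation between endomorphisms and $K_1$ of localized polynomial rings goes back to Almkvist and Grayson, see \cite{Gr}.

\section{Kuznetsov's category $\ka_X$ in terms of graded modules}\label{sec:modules}
In this section we translate $\bar\pi$ into the language of matrix factorizations and record a formula for morphisms. The field $k$ and the equation $f\neq0$ are arbitrary. We write $R\coloneqq S/(f)$, $\gm\coloneqq R_{>0}$ and $r\coloneqq n+2-d\geq1$.

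\subsection{}
Let $\MF(f)$ be the homotopy category of graded matrix factorizations. We identify it with the stable category of graded maximal Cohen--Macaulay $R$-modules, and with the quotient of $\Db({\rm gr}\,R)$ by the perfect complexes \cite{Ei,Or}. Its grading shift satisfies $(d)\cong[2]$. Consider
$$\Psi\colon\Db(X)\to\MF(f),\qquad E\mapsto\bigoplus_{j\geq1-r}{\rm R}\Gamma(X,E\otimes\ko_X(j)).$$
The bundles $\ko_X,\ldots,\ko_X(r-1)$ are sent to free modules, so $\Psi\cong\Psi\circ i^*$. For $E\in\ka_X$ the summands with $1-r\leq j\leq0$ vanish. Hence $\Psi|_{\ka_X}$ is the inverse of Orlov's equivalence $\Phi_1\colon\MF(f)\to\ka_X$ of \cite[Thm.\ 2.5]{Or}, which does not require $X$ to be smooth. The same vanishing gives
\begin{equation}\label{eqn:twist}
\Psi(i^*(E\otimes\ko_X(a)))\cong\Psi(E)(a)\quad\text{for }E\in\ka_X\text{ and }0\leq a\leq r,
\end{equation}
compatibly with multiplication by $S_a$. Thus $\Psi$ identifies the two functors $(1)$, and the natural transformation $\bar\pi(g)$ becomes multiplication by $g$. We shall identify $\ka_X$ with $\MF(f)$.

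\subsection{}\label{sec:Ann}
Let $\Ann(f)\subset S$ be the homogeneous ideal of polynomials that are null-homotopic on every graded matrix factorization of $f$. This makes sense for every $d$, and also for variables of arbitrary positive degrees. Write a factorization as an odd matrix $D$ with $D^2=f$. If $\delta$ is one of the $\partial_i$ or a derivation of $k$, then
$$\delta f=D\cdot\delta D+\delta D\cdot D.$$
So $\Ann(f)$ contains the ideal $I^{\rm abs}(f)$ generated by all these $\delta f$. This ideal is the image of $f$ under all derivations of the ring $S$, and hence does not depend on the coordinates. One has $J^{\rm abs}(X)=S/I^{\rm abs}(f)$, and the kernel of $\bar\pi$ is $\Ann(f)/(\partial_if)$.

\subsection{}
Let $M,M'$ be finitely generated graded $R$-modules and let $F_\bullet$ be the minimal free resolution of $M$ over $S$. The construction of Shamash and Eisenbud \cite[Sec.\ 7]{Ei} gives a complete resolution of $M$ over $R$ with terms $F_j\otimes R(-ud)$, $u\in\ZZ$, in homological degree $j+2u$. Its differential is the sum of the differential of $F_\bullet$ and of higher homotopies for $f$, which lower $u$. The quotient formed by the terms with $u\geq0$ is a free resolution of $M$. Consequently, $\Hom_{\MF(f)}(M,M'[i])$ is the cohomology of a complex
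\begin{equation}\label{eqn:complex}
C^i=\bigoplus_{j+2u=i}\Hom_S(F_j,M'(ud)),
\end{equation}
and the subcomplex $C_+$ of terms with $u\geq0$ computes $\Ext^i_R(M,M')$. All homomorphisms are of degree zero.

\begin{lem}\label{lem:compare}
Assume that each $F_j$ is generated in degrees $\leq a+j$, i.e.\ ${\rm reg}(M)\leq a$, and that $M'$ vanishes in degrees $<a+b$. Then $C/C_+$ is concentrated in degrees $\geq b+d-2$. In particular,
$$\Ext^i_R(M,M')\cong\Hom_{\MF(f)}(M,M'[i])\quad\text{for }i<b+d-2.$$
\end{lem}

\begin{proof}
A non-zero term of (\ref{eqn:complex}) has $j+ud\geq b$. For $u\le-1$ this gives $j+2u\geq b-u(d-2)\geq b+d-2$.
\end{proof}

\section{Traces of twisted endomorphisms}
This section proves Theorem \ref{thm:traces}, and $X$ and $k$ are as in that theorem.

\subsection{}\label{sec:additive}
As $X$ is smooth, $\tau_q(E,\varphi)$ is defined for all coherent sheaves $E$. It is additive in short exact sequences of pairs $(E,\varphi)$. Indeed, $\varphi\circ\At(E)^q$ then lifts to the filtered derived category, where traces are additive \cite[V.3.7]{Il}. In particular, $\tau_q(E,\varphi)=0$ if $\varphi$ is nilpotent, as one sees by filtering $E$ by the kernels of the powers of $\varphi$.

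Let $E$ be a vector bundle. The coefficients of the characteristic polynomial of $\varphi$ are sections of positive powers of $L$. If $L^{-1}$ is ample, they vanish and $\varphi$ is nilpotent. This proves (iii).

If $L=\ko_X$, the coefficients are constant and $E$ is the sum of generalized eigenbundles $E_\lambda$. Then $\tau_q(E,\varphi)=\sum\lambda\,\tau_q(E_\lambda,\id)=\pm q!\sum\lambda\,{\rm ch}_q(E_\lambda)$. Chern characters and cycle classes span the same space, which proves (ii).

\subsection{}
From now on $L$ is ample. Let $\kc$ be the dg category of vector bundles on $X$, with morphisms computed by the \v Cech complexes of a finite affine cover. For $K=\QQ$ or $K=k$, let $\HH_*(X/K,L)$ be the Hochschild homology of $\kc$ over $K$ with coefficients in the bimodule $(E,F)\mapsto\RHom(E,F\otimes L)$. Keller's comparison theorem \cite{Ke} and the Hochschild--Kostant--Rosenberg isomorphism \cite{We} give
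\begin{equation}\label{eqn:HKR}
\HH_0(X/K,L)\cong\bigoplus_qH^q(X,\Omega^q_{X/K}\otimes L),
\end{equation}
compatibly with the passage from $\QQ$ to $k$.

A homomorphism $\varphi\colon E\to E\otimes L$ is a Hochschild cycle of length zero and so has a class $[\varphi]\in\HH_0(X/K,L)$. For $K=k$ its components are $\pm\tau_q(E,\varphi)/q!$. This is the usual formula for the Chern character. It holds because the Hochschild--Kostant--Rosenberg isomorphism is adjoint to the exponential of the universal Atiyah class \cite[Sec.\ 4]{Ca}. Thus Theorem \ref{thm:traces}, (i) follows from the next statement.

\begin{prop}\label{prop:generate}
The abelian group $\HH_0(X/\QQ,L)$ is generated by the classes $[\varphi]$.
\end{prop}

We introduce the total space of $L^{-1}$ and the thickenings of its zero section,
$$Y\coloneqq{\rm Spec}_X\bigoplus_{j\geq0}L^j\quad\text{and}\quad X_m\coloneqq{\rm Spec}_X\bigoplus_{0\leq j<m}L^j\subset Y.$$
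We call $j$ the weight. A homomorphism $\varphi\colon E\to E\otimes L$ defines an endomorphism of weight one of the pull-back $E_Y$, again denoted $\varphi$. On $X_2$ the endomorphism $1-\varphi$ is invertible and has a class $\langle1-\varphi\rangle\in K_1(X_2)$. The proposition is the combination of the following two lemmas.

\begin{lem}\label{lem:theta}
There is a homomorphism $\theta\colon K_1(X_2)\to\HH_0(X/\QQ,L)$ that vanishes on the pull-back of $K_1(X)$ and satisfies $\theta\langle1-\varphi\rangle=\pm[\varphi]$. For every $m\geq2$, its composition with $K_1(X_m)\to K_1(X_2)$ is surjective.
\end{lem}

\begin{proof}
Hochschild and cyclic homology are taken over $\QQ$. Let $\kc_m$ be the weight graded dg category with the objects of $\kc$ and the morphisms $\bigoplus_{j<m}\RHom(E,F\otimes L^j)$. Since $X_m\to X$ is affine, pull-backs of vector bundles generate the category of perfect complexes on $X_m$. So $\kc_m$ computes the Hochschild and cyclic homology of $X_m$.

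The projection onto weight one is a derivation from $\kc_m$ to the bimodule defining $\HH_*(X/\QQ,L)$. Cap product with it is a map
$$\iota\colon\HH_1(X_m)\to\HH_0(X/\QQ,L),$$
compatible with restriction from $X_m$ to $X_2$. On normalized chains, $\iota$ sends $a_0\otimes a_1\otimes\cdots\otimes a_s$ to $\pm a_0a_1\otimes a_2\otimes\cdots\otimes a_s$ if $a_1$ has weight one and all other $a_i$ have weight zero. It kills all other tensors of homogeneous elements.

Let $\theta$ be the composition of the Dennis trace $K_1(X_2)\to\HH_1(X_2)$ with $\iota$. The trace of a class pulled back from $X$ has weight zero and is killed by $\iota$. The trace of an automorphism $a$ is $a^{-1}\otimes a$, which gives $\theta\langle1-\varphi\rangle=\pm[\varphi]$.

Now let $c\in\HH_0(X/\QQ,L)$. It is represented by a sum of tensors in which $a_0$ has weight one and the other entries have weight zero. So we may view it in the relative group $\HH_0(X_m,X)$. Connes' operator $B$ sums over the cyclic permutations of a tensor and puts $1$ in front. Only the trivial permutation survives $\iota$, and hence $\iota(Bc)=\pm c$.

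The class $Bc$ lifts to the relative negative cyclic homology $H\!N_1(X_m,X)$. Goodwillie's theorem \cite{Go}, in its form for schemes \cite[Sec.\ 4]{CHSW}, says that for a nilpotent thickening in characteristic zero the Chern character
$$K_*(X_m,X)\to H\!N_*(X_m,X),$$
which lifts the Dennis trace, is bijective. Therefore $Bc$ is the Dennis trace of an element of $K_1(X_m)$.
\end{proof}

\begin{lem}\label{lem:cone}
For large $m$, the image of $K_1(X_m)\to K_1(X_2)$ is contained in the subgroup generated by the pull-back of $K_1(X)$ and the classes $\langle1-\varphi\rangle$.
\end{lem}

\begin{proof}
(i) We first extend the classes to a neighbourhood of the zero section. Let $A\coloneqq\bigoplus H^0(X,L^j)$. As $L$ is ample, $Y\to{\rm Spec}(A)$ is proper, contracts the zero section to the vertex, and is an isomorphism elsewhere. Let $U$ be the spectrum of the local ring of the vertex, let $W_m\subset U$ be the thickenings of its closed point, and put $Y_U\coloneqq Y\times_AU$.

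We use pro-descent for K-theory \cite[Thm.\ A]{KST}. It says that if a proper morphism $\tilde U\to U$ of noetherian schemes is an isomorphism outside a closed subscheme $W\subset U$, then
$$\{K_i(U,W_m)\}_m\to\{K_i(\tilde U,\tilde U\times_UW_m)\}_m$$
is an isomorphism of pro-groups for all $i$. In our case $K_0(U,W_m)=0$, because $U$ is local. The preimages of the $W_m$ and the $X_m$ are cofinal in each other. So $K_0(Y_U,X_m)\to K_0(Y_U,X_2)$ is zero for large $m$. The exact sequences
$$K_1(Y_U)\to K_1(X_m)\to K_0(Y_U,X_m)$$
then show that the image of $K_1(X_m)$ in $K_1(X_2)$ is contained in that of $K_1(Y_U)$.

(ii) It remains to find generators of $K_1(Y_U)$. This group is the colimit of the groups $K_1(Y\setminus Z_h)$, where $Z_h\subset Y$ is the zero scheme of $h=1+h_1+\cdots+h_s$ with $h_j\in H^0(X,L^j)$. Since $Y$ is regular, localization and homotopy invariance \cite{Qu} give an exact sequence
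\begin{equation}\label{eqn:loc}
K_1(X)\to K_1(Y\setminus Z_h)\to G_0(Z_h).
\end{equation}
In the total space of $L$, with tautological section $y$, consider the finite flat cover $Z\to X$ defined by
$$y^s+h_1y^{s-1}+\cdots+h_s=0.$$
Inversion on the fibres identifies $Z_h$ with the open set $y\neq0$ of $Z$. So $G_0(Z_h)$ is generated by restrictions of coherent sheaves $\kf$ on $Z$. Resolving $\kf$ by pull-backs of vector bundles on $X$ and passing to the syzygy of order $\dim X$, we may restrict to sheaves whose direct image $E$ on $X$ is locally free. Multiplication by $y$ defines $\varphi\colon E\to E\otimes L$.

Locally $\ko_Y=\ko_X[u]$, and the endomorphism $1-\varphi$ of $E_Y$ is the endomorphism $1-uy$ of $E[u]$. It is injective with cokernel $E[y^{-1}]=\kf|_{Z_h}$. Hence it is invertible on $Y\setminus Z_h$, and its class has boundary $\pm[\kf|_{Z_h}]$. By (\ref{eqn:loc}), these classes and $K_1(X)$ generate $K_1(Y\setminus Z_h)$.
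\end{proof}

\section{The action of the Jacobian ring}
We now compute the ideal $\Ann(f)$. The field $k$ is algebraically closed of characteristic zero, and $X\subset\PP\coloneqq\PP^{n+1}$ is a smooth hypersurface of arbitrary degree $d\geq3$. Identities between cohomology classes are understood up to non-zero rational factors.

\subsection{}
Assume first that $n=2p\geq2$. Fix $\ell$ and put $e\coloneqq\sigma/2-\ell$. Since $\sigma/2=pd+d-n-2$, one has
$$\ko_X(\ell-pd)\cong\omega_X(-e).$$
Let $\kappa\in H^1(X,\kt_X(-d))$ be the class of the normal bundle sequence. Contraction with $\kappa^p$ and Serre duality define
$$\partial\colon H^p(X,\Omega_X^p(e))\to H^n(X,\ko_X(e-pd))\cong R_\ell^*\subset S_\ell^*.$$

\begin{prop}\label{prop:dual}
The subspace $\Ann(f)_\ell\subset S_\ell$ is the orthogonal complement of $\partial(\Tr^p(\ko_X(e)))$.
\end{prop}

\begin{proof}
Let $M$ be a graded maximal Cohen--Macaulay module and $E$ the associated vector bundle on $X$. Its resolution $F_1\to F_0$ over $S$ gives an exact sequence
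$$0\to M(-d)\to F_1\otimes R\to F_0\otimes R\to M\to0.$$
The class $\chi\in\Ext^2_R(M,M(-d))$ of this sequence is invertible in $\MF(f)$. For maximal Cohen--Macaulay modules, morphisms of positive degree in $\MF(f)$ are the ordinary Ext groups. So $g\in S_\ell$ acts trivially on $M$ if and only if $g\chi^p=0$ in $\Ext^n_R(M,M(\ell-pd))$.

The local cohomology $H^i_\gm(M)$ vanishes for $i\leq n$. Therefore sheafification gives an injection
$$\Ext^n_R(M,M(\ell-pd))\hookrightarrow\Ext^n_X(E,E\otimes\omega_X(-e))\cong\Hom(E,E(e))^*.$$
The sheafification of $\chi$ is the linkage class of $E$ for the embedding $X\subset\PP$, which is the contraction of $\At(E)$ with $\kappa$, see \cite[Thm.\ 3.2]{KM} and \cite[Sec.\ 1.5]{HR}. As $\kappa$ has odd degree, its tensor powers are alternating, and so $\chi^p$ is the contraction of $\At(E)^p$ with $\kappa^p$. The linear form on $\Hom(E,E(e))$ defined by $g\chi^p$ is thus
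$$\varphi\mapsto\langle\partial\tau_p(E,\varphi),g\rangle.$$

It remains to check that the bundles associated with maximal Cohen--Macaulay modules suffice to span $\Tr^p(\ko_X(e))$. For an arbitrary pair $(E,\varphi)$, the map $\varphi$ acts on the finitely generated module $\bigoplus_jH^0(X,E(j))$. It lifts to a free resolution over $R$, and hence to the syzygy of order $n+1$. This syzygy and the free modules are maximal Cohen--Macaulay, so we conclude by the additivity of Section \ref{sec:additive}.
\end{proof}

\begin{lem}\label{lem:absolute}
The image of $H^p(X,\Omega^p_{X/\QQ}(e))$ under $\partial$ is $J^{\rm abs}_\ell(X)^*\subset S_\ell^*$.
\end{lem}

\begin{proof}
Put $\ke\coloneqq\Omega_{\PP/\QQ}|_X\cong\Omega_\PP|_X\oplus(\Omega_{k/\QQ}\otimes_k\ko_X)$. The conormal sequence
$$0\to\ko_X(-d)\to\ke\to\Omega_{X/\QQ}\to0$$
is locally split. For $f=\sum a_Ix^I$, its first map has the components $df$ and $\sum da_I\otimes x^I$. The exterior powers
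$$0\to\Omega^{j-1}_{X/\QQ}(-d)\to{\textstyle\bigwedge^j}\ke\to\Omega^j_{X/\QQ}\to0$$
yield, for $j=p,\ldots,1$, boundary maps
$$\partial_j\colon H^{n-j}(\Omega^j_{X/\QQ}(e-(p-j)d))\to H^{n-j+1}(\Omega^{j-1}_{X/\QQ}(e-(p-j+1)d)).$$
They are compatible with the corresponding boundary maps over $k$, which are the contractions with $\kappa$. So the map in question is $\partial_1\circ\cdots\circ\partial_p$.

Bott vanishing on $\PP$ gives $H^q(X,\Omega^i_\PP(a)|_X)=0$ for $i<q<n$ and all $a$. For $2\leq j\leq p$ one has $j<n-j+1<n$, so $H^{n-j+1}$ vanishes on all twists of $\bigwedge^j\ke$. Hence $\partial_2,\ldots,\partial_p$ are surjective.

The image of $\partial_1$ is the kernel of $H^n(\ko_X(e-pd))\to H^n(\ke(e-pd+d))$. By Serre duality, it consists of the linear forms on $R_\ell$ that vanish on all $\delta f\cdot R_{\ell-d}$ with $\delta\in{\rm Der}(k)$, and on the image of $H^0(X,\kt_\PP(\ell-d)|_X)$. By the Euler sequence and $H^1(X,\ko_X(\ell-d))=0$, the latter image is $\sum\partial_if\cdot R_{\ell-d+1}$.
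\end{proof}

\subsection{}
Odd dimensions are reduced to even ones by two changes of the equation. The first statement below is the classical argument with the Noether different, cf.\ \cite{IT}. The second is the comparison with the double branched cover, cf.\ \cite{Es}. The variables may have any positive degrees that make the new equations homogeneous.

\begin{lem}\label{lem:change}
Let $g\in S$ be homogeneous.

{\rm (i)} Let $\tilde f$ and $\tilde g$ be obtained from $f$ and $g$ by substituting $v^a$ for one variable $x$. Then $g\in\Ann(f)$ if and only if $v^{a-1}\tilde g\in\Ann(\tilde f)$.

{\rm (ii)} One has $g\in\Ann(f)$ if and only if $g\in\Ann(f+z^2)$.
\end{lem}

\begin{proof}
(i) The new polynomial ring $\tilde S$ is free over $S$ with basis $1,v,\ldots,v^{a-1}$. So a factorization $D$ of $\tilde f$ is also a factorization of $f$ over $S$. If $h$ is an $S$-linear null-homotopy of $g$, then $\tilde h\coloneqq\sum_{i=0}^{a-1}v^ihv^{a-1-i}$ commutes with $v$ and satisfies $D\tilde h+\tilde hD=av^{a-1}\tilde g$. Conversely, extend a factorization of $f$ to $\tilde S$, choose a null-homotopy of $v^{a-1}\tilde g$, and take its coefficient of $v^{a-1}$.

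(ii) Let $g\in\Ann(f)$, and let $M$ be a graded maximal Cohen--Macaulay module over $S[z]/(f+z^2)$. By Section \ref{sec:Ann}, $z$ acts trivially on $M$ in $\MF(f+z^2)$. So $M$ is a direct summand of the cone $M/zM$, which is an $R$-module. Restriction of scalars along $S[z]/(f+z^2)\to R$ preserves perfect complexes. Hence $g$ acts trivially on $M/zM$, and so on $M$.

Conversely, a factorization $(\alpha,\beta)$ of $f$ gives the factorization of $f+z^2$ with both matrices equal to $\left(\begin{smallmatrix}z&\alpha\\ \beta&-z\end{smallmatrix}\right)$. Its restriction to $z=0$ contains $(\alpha,\beta)$ as a direct summand.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $n=2p$, and apply Proposition \ref{prop:dual} and Theorem \ref{thm:traces} to $L=\ko_X(e)$. If $e<0$, we obtain $\Ann(f)_\ell=S_\ell$. If $e>0$, Lemma \ref{lem:absolute} gives $\Ann(f)_\ell=I^{\rm abs}(f)_\ell$. If $e=0$, the transpose of $\partial$ is
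$$g\mapsto g\kappa^p\in H^p(X,{\textstyle\bigwedge^p}\kt_X\otimes\omega_X)\cong H^p(X,\Omega_X^p).$$
It induces Griffiths' isomorphism of $J_{\sigma/2}(X)$ with the primitive part \cite{CG}, and (ii) follows.

Next, let $n$ be odd and $d$ even. The hypersurface $F\coloneqq f+w^d=0$ is smooth of even dimension. Lemma \ref{lem:change} with $z=w^{d/2}$ shows that $g\in\Ann(f)$ if and only if $gw^{d/2-1}\in\Ann(F)$. Both the degree of the element and half the socle degree increase by $d/2-1$. Moreover, $I^{\rm abs}(F)=(I^{\rm abs}(f),w^{d-1})$ contains $gw^{d/2-1}$ if and only if $g\in I^{\rm abs}(f)$. So all three assertions for $f$ follow from those for $F$.

Finally, let $n$ and $d$ be odd. Choose general coordinates, so that $X$ meets all coordinate subspaces transversally. Then $\tilde f\coloneqq f(v_0^2,\ldots,v_{n+1}^2)$ defines a smooth hypersurface of even degree $2d$. Giving the $x_i$ degree two does not change $\Ann(f)$, since graded factorizations then split according to parity. By Lemma \ref{lem:change}, (i), one has $g\in\Ann(f)$ if and only if
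$$G\coloneqq v_0\cdots v_{n+1}\cdot g(v_0^2,\ldots,v_{n+1}^2)\in\Ann(\tilde f).$$
The degree of $G$ is $2\ell+n+2$, and half the socle degree for $\tilde f$ is $\sigma+n+2$. The ideal $I^{\rm abs}(\tilde f)$ is generated by the $v_i\,\partial_if$ and the $\delta f$ with $\delta\in{\rm Der}(k)$. Taking the components that are odd in every $v_i$, one sees that it contains $G$ if and only if $g\in I^{\rm abs}(f)$. So this case follows from the previous one.\qed

\begin{cor}\label{cor:Qbar}
Assume $\sigma>2d$. Then $X$ can be defined over $\bar\QQ$ if and only if $\bar\pi_d$ is injective.
\end{cor}

\begin{proof}
By the theorem, $\bar\pi_d$ is injective if and only if all $\delta f$ lie in $(\partial_if)_d$, the tangent space to the ${\rm GL}_{n+2}$-orbit of $f$. This holds if $X$ is defined over $\bar\QQ$. Conversely, suppose it holds, and let $j$ be an invariant regular function over $\QQ$ on the affine variety of smooth forms. Then $j(f)$ is killed by all derivations of $k$, and so is algebraic. These functions separate the orbits. Hence the orbit of $f$ is defined over $\bar\QQ$ and has a $\bar\QQ$-point.
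\end{proof}

\section{Reconstruction of the hypersurface}
In this section the assumptions are those of Theorem \ref{thm:Torelli}. We show that $\Phi$ preserves the residue field $k=R/\gm$, up to shifts, and then rebuild $R$ from it. Primes refer to $X'$. Morphisms are taken in $\MF(f)$ unless indicated otherwise.

\subsection{}\label{sec:perfect}
Let $\kp_X\subset\ka_X$ be the subcategory of complexes that are perfect on $X$. An object $E\in\Db(X)$ is perfect if and only if $\Hom^*(E,F)$ is bounded for all $F\in\Db(X)$. As $X$ is Gorenstein, this is automatic for line bundles $F$. So for $E\in\ka_X$ it suffices to test with $F\in\ka_X$. Hence $\kp_X$ is preserved by $(\pm1)$, and $\Phi(\kp_X)=\kp_{X'}$. Since $\Psi(\ko_X(-1))\cong k(r-1)[-n]$, all graded modules of finite length belong to $\kp_X$.

For $E,F\in\kp_X$, Serre duality on $X$ and (\ref{eqn:twist}) give
$$\Hom(E,F)^*\cong\Hom_X(F\otimes\ko_X(r),E[n])\cong\Hom(F(r),E[n]).$$
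Thus $(-r)[n]$ is a Serre functor of $\kp_X$, and $\Phi|_{\kp_X}$ commutes with $(r)$. It also commutes with $(d)\cong[2]$, and hence with $(1)$ if $\gcd(d,n+2)=1$. So under either hypothesis of Theorem \ref{thm:Torelli} we have $\Phi\circ(1)\cong(1)\circ\Phi$ on $\kp_X$. This is all we shall use.

\begin{lem}\label{lem:vanish}
Every natural transformation $t\colon\id\to(1)$ on $\kp_X$ vanishes on $k$.
\end{lem}

\begin{proof}
For $d\geq4$, Lemma \ref{lem:compare} with $a=0$ and $b=-1$ gives $\Hom(k,k(1))=0$.

Let $d=3$ and $V\coloneqq S_1$. If $M,M'$ are generated in degree zero and have linear resolutions over $S$, then the complex $C/C_+$ for the pair $(M,M'(1))$ begins in degree zero with the term $j=2$, $u=-1$. This gives a map
$$\lambda\colon\Hom(M,M'(1))\to\Hom_k(\Tor_2^S(M,k),M'_0),$$
natural in $M$ and $M'$. It is injective for $M=M'=k$. So we have to show that the alternating form $\beta\coloneqq\lambda(t_k)\in\bigwedge^2V^*$ is zero.

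Let $x$ be a closed point of the smooth locus of $X$ with separable residue field. The module $M\coloneqq\bigoplus_{j\geq0}H^0(\ko_x(j))$ is a twist of $\Psi(\ko_x)$ and so belongs to $\kp_X$. Naturality of $t$ for the quotient map $M\to M_0$ shows that $\lambda(t_M)$ is the restriction of $\beta\otimes\id$ to $\Tor_2^S(M,k)\subset\bigwedge^2V\otimes M_0$.

Now extend scalars to $\bar k$ and take the component of $t_M$ at one geometric point over $x$, again called $x$. Choose coordinates such that the linear forms vanishing there are $V_x=\langle x_1,\ldots,x_{n+1}\rangle$. The corresponding summand $\bar k[x_0]$ of $M$ is resolved by the Koszul complex of $V_x$. Writing $f=\sum_{i\geq1}x_iq_i$, the homotopy for $f$ is exterior multiplication by $\sum q_i\otimes x_i$. Hence the differential of (\ref{eqn:complex}) is $x_0^2$ times contraction with $df_x=\sum\partial_if(x)\,x_i\in V_x$. Our morphism is represented by a cocycle with component $\beta|_{V_x}$, and therefore $\beta(df_x,V_x)=0$. In other words, $\beta(df_x,-)$ is proportional to evaluation at $x$.

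Return to the original coordinates and put $\xi_j\coloneqq\sum_i\beta(x_i,x_j)\partial_if$. We have shown that the cubics $x_i\xi_j-x_j\xi_i$ vanish at all points $x$ as above. The hypersurface $X$ is geometrically reduced, since the derivatives of a cubic with a multiple factor span a space of dimension at most $2<n+1$. So these points are dense, and $x_i\xi_j-x_j\xi_i=c_{ij}f$ with $c_{ij}\in k$. The resulting identities $c_{ij}x_l+c_{jl}x_i+c_{li}x_j=0$ force $c_{ij}=0$. Hence $\xi_j=yx_j$ for a linear form $y$.

Suppose that $y\neq0$. Then the $\partial_if$ form a basis of $yV$. In coordinates with $y=x_0$, write $\partial_if=x_0y_i$ for a basis $(y_i)$ of $V$. The equality $\partial_0\partial_if=\partial_i\partial_0f$ gives $y_i\in kx_0$ for all $i\neq0$, which is absurd.

So all $\xi_j$ vanish. If $\beta\ne0$, its rank is at least two, and we obtain two independent linear relations among the $\partial_if$. This contradicts the assumption on $f$.
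\end{proof}

\begin{prop}\label{prop:residue}
There are integers $a,b$ with $\Phi(k)\cong k(a)[b]$.
\end{prop}

\begin{proof}
Put $E\coloneqq\Phi(k)$. Transporting multiplication by $x_i$ from $\kp_{X'}$ to $\kp_X$, we see from Lemma \ref{lem:vanish} that all $x_i$ act trivially on $E$. Taking their cones one after the other shows that $E$ is a direct summand of $E\otimes_SK$, where $K$ is the Koszul resolution of $k$ over $S$.

Represent $E$ by a factorization $(\alpha,\beta)$ whose entries have no constant terms. Replace $R'$ by the quasi-isomorphic dg algebra $S[\epsilon]$ with $\epsilon^2=0$ and $d\epsilon=f'$. Then $E$ is the two-term complex of free $S$-modules with differential $\alpha$, on which $\epsilon$ acts by $\beta$. So $E\otimes_SK$ is quasi-isomorphic to $E\otimes_Sk$, on which both the differential and $\epsilon$ vanish. This is a direct sum of objects $k(a)[b]$.

By Lemma \ref{lem:compare}, these objects and $E$ have endomorphism ring $k$. Hence $E$ is isomorphic to one of them.
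\end{proof}

\subsection{Proof of Theorem \ref{thm:Torelli}}
After composing $\Phi$ with $(-a)[-b]$, we have $\Phi(k(j))\cong k(j)$ for all $j$. Put $Q_s\coloneqq R/\gm^s$, a module of regularity $s-1$. As $d\geq3$, Lemma \ref{lem:compare} gives
$$\Hom(Q_s,k(-s)[1])\cong\Ext^1_R(Q_s,k(-s))\cong R_s^*.$$
So the sequence $0\to R_s\otimes k(-s)\to Q_{s+1}\to Q_s\to0$ identifies $Q_{s+1}[1]$ with the cone of the coevaluation
$$Q_s\to\Hom(Q_s,k(-s)[1])^*\otimes k(-s)[1].$$
Starting with $Q_1=k$, we obtain $\Phi(Q_s)\cong Q'_s$ for all $s\geq1$ by induction.

In $\MF(f)$ one has $Q_s\cong\gm^s[1]$, and so $\Phi(\gm^s(s))\cong\gm'^s(s)$. For $s\geq d-1$, the sequence $0\to\gm^s\to R\to Q_s\to0$ shows that ${\rm reg}(\gm^s(s))\leq0$. Lemma \ref{lem:compare} and ${\rm depth}(R)\geq2$ then give, for $j\geq0$,
$$\Hom(\gm^s(s),\gm^{s+j}(s+j))\cong\Hom_R(\gm^s,\gm^{s+j}(j))\cong R_j,$$
and composition is multiplication in $R$. Thus $\Phi$ induces $k$-linear isomorphisms $\psi_{s,j}\colon R_j\to R'_j$ compatible with products.

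Write $\psi_s\coloneqq\psi_{s,1}\in{\rm GL}(S_1)$. For linear forms $x,y$ we have
$$\psi_{s+1}(x)\psi_s(y)=\psi_{s,2}(xy)=\psi_{s+1}(y)\psi_s(x)\quad\text{in }R'_2=S_2.$$
Taking $y$ independent of $x$, unique factorization shows that $\psi_{s+1}(x)$ is proportional to $\psi_s(x)$. Hence $\psi_{s+1}$ is a scalar multiple of $\psi_s$. It follows that $\psi_{s,d}\colon S_d/kf\to S_d/kf'$ is induced by a non-zero multiple of ${\rm Sym}^d(\psi_s)$. So the change of coordinates $\psi_s$ maps $f$ to a multiple of $f'$.\qed

\section{Further comments}

For a cubic fourfold one has $\sigma/2=d=3$, and the derivations of $k$ play no role in Theorem \ref{thm:main}, (i). The Hilbert functions of $J(X)$ and of its image under $\bar\pi$ are
$$(1,6,15,20,15,6,1)\quad\text{and}\quad(1,6,15,\rho,0,0,0),$$
where $\rho$ is the rank of the group of primitive algebraic classes of codimension two. So $\bar\pi$ vanishes in degrees four, five and six for every cubic fourfold, and it is non-zero in degree three exactly for the special ones.

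For larger $\sigma$ the dependence on the coefficients is pronounced. If they are algebraically independent, then $I^{\rm abs}(f)$ contains $S_d$, and $\bar\pi_\ell=0$ for all $\ell\geq d$. If they are algebraic, then $\bar\pi_\ell$ is injective for all $\ell<\sigma/2$. An element $g\in S_d$ is null-homotopic on a factorization of $f$ exactly when that factorization deforms to one of $f+\varepsilon g$ over the dual numbers. So for $\sigma>2d$, Corollary \ref{cor:Qbar} says that $X$ is defined over $\bar\QQ$ if and only if each of its non-trivial first order deformations as a hypersurface obstructs some graded matrix factorization. Our proof gives no bound for the rank of these factorizations.

Some questions are not settled here. Theorem \ref{thm:main} determines the kernel of $\bar\pi$ but not its cokernel, and its proof uses both smoothness and characteristic zero. In Theorem \ref{thm:Torelli} we do not know whether the condition on cubics is necessary. Nor do we know whether $\gcd(d,n+2)=1$ can be relaxed to $d\nmid(n+2)$ for singular hypersurfaces over arbitrary fields, as it can for Fourier--Mukai equivalences in the smooth complex case \cite{LRZ,LZ2}.

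\end{document}
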